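\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Deff}[The]{Definition}

\newcommand{\om}{\omega}
\newcommand{\tla}{{\twoheadleftarrow}}
\newcommand{\Sig}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{\mathbf{\Pi}^0_{#1}}

\title{\bf A Five-Rule Grammar for an Omega Context Free Language\\ of Infinite Borel Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Finkel proved in [Theoretical Computer Science 299 (2003), 327--346] that some omega
context free languages ($\om$-CFL) are $\Sig{\om}$-sets without being Borel sets of finite rank.
We give a short proof, with an explicit example over two letters. When the $j$-th eraser is coded
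by $a^jb^j$, one grammar with five rules handles all erasers at once, and no automaton has to be
constructed. From topology we need only elementary closure properties and the strictness of the
Borel hierarchy. The same lemmas also give a short proof for Finkel's original languages
$A^\bullet$, under a weaker hypothesis on $A$.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of automata on infinite words goes back to B\"uchi \cite{bu}. It was extended to
pushdown automata by Cohen and Gold \cite{cg} and by Linna \cite{lin}, and the languages so obtained
are called omega context free. Deterministic machines of this kind accept only boolean combinations of
$\Pii{2}$-sets \cite{eh}. Lescow and Thomas \cite{lt} asked how much topological complexity is
gained by non determinism.

Finkel showed that $\om$-CFL occur at every finite Borel rank \cite{fin01} and that some are not
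Borel \cite{fin03a}. He then proved in \cite{fin03} the result which concerns us here:
\emph{there exist $\om$-CFL which are $\Sig{\om}$-sets but are not of finite rank}. His proof
iterates an erasing operation due to Duparc \cite{dup}, and quotes the theorem that this operation
turns $\Pii{n}$-complete sets into $\Pii{n+1}$-complete sets for $n\geq2$. Its main part is the
construction of a pushdown automaton which enforces the priorities between arbitrarily many erasers.
This automaton reads the index of an eraser four times and maintains running minima in its stack.

Later constructions give stronger conclusions, but are no simpler. The paper \cite{fin05} builds on
\cite{fin03}. Duparc and Finkel \cite{df} obtain an $\om$-power by means of the same automaton, with
maxima in place of minima. In \cite{fin06} all Borel ranks of effective analytic sets are reached, by
a chain of simulations leading from Turing machines, through two-counter and real time eight-counter
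automata, to one-counter automata.

Our observation is that, with a suitable coding, the priorities need not be checked at all. Code the
$j$-th eraser by $a^jb^j$. Adding $1$ to all indices then amounts to inserting $ba$ between consecutive
codes. Hence the single rule $S\to bSa$ passes from one level of priority to the next, and a single
Dyck rule does the erasing at every level. The resulting example is
\[
L=a^\star.(aabb.S)^\om\ \cup\ \bigl(\{a,b\}^\om-\{a^jb^j\mid j\geq1\}^\om\bigr),
\]
where $S$ is generated by
\begin{equation}\label{gram}
S\to\lambda\ \mid\ b\,S\,a\ \mid\ S\,P\,S\,ab\,S,\qquad\qquad P\to aabb\ \mid\ a\,P\,b .
\end{equation}

Several ingredients are borrowed. The description of Duparc's operation as a substitution is from
\cite{fin01}. Numbering the erasers from the strongest one is done in \cite{fin04,df}, and a shift of
indices is used in \cite{df}. Announcing the number of erasers in a prefix, and accepting badly coded
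words, are ideas of \cite{fin03}. Finally, it is known that $n$ erasers produce all functions of Baire
class $n$: for $n=1$ this is Duparc's eraser game, and for the iteration see \cite{mr}. We prove this
fact in a few lines and use it in place of the completeness theorem. What is new, to our knowledge, is
the coding together with the grammar (\ref{gram}).

Sections 2 and 3 fix the notation and collect textbook facts. Section 4 treats the erasing operation.
The main result is proved in Section 5.1. The theorem of \cite{fin03} is formulated for particular
languages $A^\bullet$, and Section 5.2, which the main result does not use, proves that formulation too.

\section{$\om$-regular and $\om$-context free languages}

Let $N=\{1,2,\ldots\}$ and $N_r=\{1,\ldots,r\}$. Both will serve as alphabets. The empty word is
$\lambda$, and concatenation is written with or without a dot. The $i$-th letter of a word $x$ is $x(i)$
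and its prefix of length $i$ is $x[i]$. For a set $V$ of finite words, $V^\om$ is the set of infinite
products of non empty words of $V$. A \emph{substitution} assigns to each letter a set of non empty
finite words. It acts letter by letter on finite words, on infinite words, and on sets of words.

An $\om$-language over a finite alphabet is an \emph{$\om$-CFL} if it is a finite union of sets
$U.V^\om$ with $U,V$ context free. This is equivalent to acceptance by a B\"uchi, or by a Muller,
pushdown automaton \cite{cg,lin}. It is \emph{$\om$-regular} if the $U,V$ can be taken regular.
It follows from the definition that $\om$-CFL are closed under finite union and context free
substitution. In Section 5.2 we also use their closure under intersection with $\om$-regular
languages \cite{cg}.

\section{Topology}

For a finite or countable alphabet $X$, the space $X^\om$ carries the product topology, and
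$2^\om=\{0,1\}^\om$. In a metrizable space the $\Sig{1}$-sets are the open sets, the $\Pii{n}$-sets are the
complements of $\Sig{n}$-sets, and the $\Sig{n+1}$-sets are the countable unions of $\Pii{n}$-sets.
A set has \emph{finite rank} if it is $\Sig{n}$ for some integer $n$. The $\Sig{\om}$-sets are the
countable unions of sets of finite rank. We use the following facts \cite[Section 22]{kec}.
\begin{enumerate}
\item[(T1)] The sets of finite rank form a boolean algebra, and each class $\Sig{n}$ is closed under
continuous preimages.
\item[(T2)] The $\Sig{n}$-subsets of a subspace $M$ are the traces on $M$ of $\Sig{n}$-sets. So if $M$
has finite rank, then every set of finite rank in $M$ has finite rank in the whole space.
\item[(T3)] For each $n\geq1$, some $\Sig{n+1}$-subset of $2^\om$ is not $\Sig{n}$.
\end{enumerate}

A map from $2^\om$ to a metrizable space $Y$ is of (Baire) \emph{class $0$} if it is continuous, and of
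\emph{class $n+1$} if it is the pointwise limit of a sequence of maps $2^\om\to Y$ of class $n$.

\begin{Lem}\label{baire}
\textup{(a)} If $g_1,g_2,\ldots:2^\om\to Y$ are of class $n$ and $T:Y^\om\to Y'$ is continuous, then
$T(g_1,g_2,\ldots)$ is of class $n$.

\textup{(b)} The characteristic function $2^\om\to\{0,1\}$ of a $\Sig{n}$-set is of class $n$.
\end{Lem}

\begin{proof}
(a) This is clear for $n=0$. If $g_s=\lim_k g_{s,k}$ for all $s$, then
$T(g_1,g_2,\ldots)=\lim_k T(g_{1,k},g_{2,k},\ldots)$, which gives the induction step.

(b) By (a), the sets whose characteristic function is of class $n$ form a boolean algebra. A countable
union of such sets is the limit of its finite subunions, so its characteristic function is of class
$n+1$. Open sets are countable unions of clopen sets, and we conclude by induction.
\end{proof}

\section{Exponentiation of sets as a substitution}

We arrange the operation $A\to A^\approx$ of \cite{dup,fin01} so that the new eraser is always the
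letter $1$, the old letters being shifted to make room for it.

\begin{Deff}
Let $Z\subseteq N^\star$ be the set of well bracketed words, where every $p\geq2$ is an opening bracket and
$1$ is the closing bracket. It is generated by the rules $Z\to\lambda$ and $Z\to Z.p.Z.1.Z$ for $p\geq2$.
Let $\sigma$ be the substitution
\[
\sigma(j)=Z.(j+1)\qquad(j\in N).
\]
\end{Deff}

Read a word $x\in N^\om$ as a sequence of keystrokes acting on an initially empty text. The key $j+1$
appends the letter $j$, and the key $1$ deletes the last letter. For $y\in N^\om$, write $e(x)=y$ if $1$
is never struck on an empty text and each prefix of $y$ is, from some moment on, a prefix of the text.
This defines a partial function $e$ from $N^\om$ to $N^\om$.

\begin{Lem}\label{upper}
For every $A\subseteq N^\om$ we have $\sigma(A)=e^{-1}(A)$. If $A$ has finite rank, so has $\sigma(A)$.
\end{Lem}

\begin{proof}
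The words of $Z$ are the sequences of keystrokes which delete all that they write and try to delete nothing
else. So $x\in\sigma(y)$ implies $e(x)=y$. Conversely, let $e(x)=y$. For each $m$, mark the last keystroke
which writes an $m$-th letter of the text. This key is $y(m)+1$, and its letter is never deleted. Hence the
factors before the first mark and between consecutive marks lie in $Z$, and $x\in\sigma(y)$.

For $v\in N^\star$, let $U_v$ be the set of those $x$ which never strike $1$ on an empty text and whose text
begins with $v$ from some moment on. This is a $\Sig{2}$-set. The domain of $e$ is the $\Pii{3}$-set
$\bigcap_m\bigcup_{|v|=m}U_v$, and $e^{-1}(v.N^\om)$ is the trace of $U_v$ on it. By induction on $k$, the
preimage under $e$ of a $\Sig{k}$-set is a $\Sig{k+1}$-subset of this domain. Now apply (T2).
\end{proof}

\begin{Lem}\label{lift}
For every map $g:2^\om\to N_r^\om$ of class $n$ there is a continuous map $f:2^\om\to N_{r+n}^\om$ such that
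$e^n\circ f=g$.
\end{Lem}

\begin{proof}
Given $y_1,y_2,\ldots\in N_r^\om$, type as follows. At stage $s=1,2,\ldots$, delete letters until the text is a
prefix of $y_s[s]$, then complete it to $y_s[s]$. Let $T(y_1,y_2,\ldots)\in N_{r+1}^\om$ be the sequence of
keystrokes. Each stage uses at least one key and depends on finitely many letters, so $T$ is continuous. If
$y_s$ converges to $y$, then each prefix of $y$ is eventually written and never deleted again, so
$e(T(y_1,y_2,\ldots))=y$.

We now use induction on $n$, for all $r$. If $n=0$, take $f=g$. Otherwise $g=\lim_s g_s$ with each $g_s$ of class
$n-1$. The map $g'=T(g_1,g_2,\ldots)$ satisfies $e\circ g'=g$, and it is of class $n-1$ by
Lemma~\ref{baire}(a). Apply the induction hypothesis to $g'$.
\end{proof}

\begin{Pro}\label{rank}
Let $A\subseteq N_r^\om$ have finite rank, with $\emptyset\neq A\neq N_r^\om$, and let $n\geq1$. Then
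$\sigma^n(A)$ has finite rank, and every $\Sig{n}$-set $G\subseteq2^\om$ equals $f^{-1}(\sigma^n(A))$ for some
continuous $f:2^\om\to N_{r+n}^\om$.
\end{Pro}

\begin{proof}
By Lemma \ref{upper}, the set $\sigma^n(A)=(e^n)^{-1}(A)$ has finite rank. Let $g$ send $G$ to one point of $A$
and $2^\om-G$ to one point of $N_r^\om-A$. By Lemma \ref{baire} this map is of class $n$, and Lemma \ref{lift}
provides $f$.
\end{proof}

It remains to compute the iterates of $\sigma$. Put $Z_0=\{\lambda\}$ and $Z_{n+1}=\sigma^n(Z).Z_n$.

\begin{Lem}\label{iter}
For $n\geq0$ we have $\sigma^n(j)=Z_n.(n+j)$. Moreover $Z_{n+1}$ is the least set which contains $Z_n$ and is closed
under the operations
\[
(v,v',v'')\mapsto v.(n+p).v'.(n+1).v''\qquad(p\geq2).
\]
\end{Lem}

\begin{proof}
The first claim follows by induction from $\sigma^{n+1}(j)=\sigma^n(Z).\sigma^n(j+1)$. For the second, $Z_{n+1}$ is
the union of the sets $\tau(z)=\sigma^n(z).Z_n$ for $z\in Z$. The two rules generating $Z$ give $\tau(\lambda)=Z_n$ and,
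by the first claim,
\[
\tau(z.p.z'.1.z'')=\tau(z).(n+p).\tau(z').(n+1).\tau(z'').\qedhere
\]
\end{proof}

\section{$\om$-CFL of infinite Borel rank}

\subsection{An example over two letters}

Let $h$ be the morphism defined by $h(j)=a^jb^j$ for $j\in N$. In the grammar (\ref{gram}) the variable $P$
generates $\{h(p)\mid p\geq2\}$. We write $S$ also for the language generated by the variable $S$. Its words are
\emph{balanced}, that is, they contain as many letters $a$ as letters $b$.

For $n\geq0$, $u\in N^\star$ and $x\in N^\om$, put
\[
[u]_n=b^n.h(u).a^n,\qquad\qquad[x]_n=b^n.h(x).
\]
In these words the letter $n+p$ plays the part of $h(p)$, in the following sense.

\begin{Lem}\label{cut}
Let $u$ be a finite or infinite word over $N$ and let $p\geq1$. The factorizations $[u]_n=w.h(p).w'$ with $w$
balanced are exactly those given by $w=[v]_n$ and $w'=[v']_n$, where $u=v.(n+p).v'$.
\end{Lem}

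\begin{proof}
Since $h(n+p)=a^n.h(p).b^n$, we have $[v.(n+p).v']_n=[v]_n.h(p).[v']_n$, and $[v]_n$ is balanced. Conversely, let
$[u]_n=w.h(p).w'$ with $w$ balanced. Every factor $ab$ of $[u]_n$ is the middle of the code of a letter of $u$.
Applied to the middle of $h(p)$, this gives $u=v.j.v'$ with $w.a^p=b^n.h(v).a^j$. Counting letters yields $p=j-n$.
Hence $w=[v]_n$, and then $w'=[v']_n$.
\end{proof}

\begin{Lem}\label{key}
For all $n\geq0$ and $u\in N^\star$, we have $[u]_n\in S$ if and only if $u\in Z_{n+1}$.
\end{Lem}

\begin{proof}
We use induction on the length of $[u]_n$, for all $n$ at once, and determine when $[u]_n$ has a derivation beginning
with a given rule.
\begin{itemize}
\item For $S\to\lambda$, this happens iff $n=0$ and $u=\lambda$, that is, iff $n=0$ and $u\in Z_n$.
\item For $S\to bSa$, note that $[u]_0$ does not begin with $b$, while $[u]_n=b.[u]_{n-1}.a$ for $n\geq1$. By
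induction, this happens iff $n\geq1$ and $u\in Z_n$.
\item For $S\to SPSabS$, apply Lemma \ref{cut} twice, recalling that $ab=h(1)$. This happens iff
$u=v.(n+p).v'.(n+1).v''$ with $p\geq2$ and $[v]_n,[v']_n,[v'']_n\in S$. By induction, the last condition means
$v,v',v''\in Z_{n+1}$.
\end{itemize}
By Lemma \ref{iter}, one of the three cases holds iff $u\in Z_{n+1}$.
\end{proof}

Now let
\[
M=h(N^\om),\qquad K=a^\star.(h(2).S)^\om,\qquad L=K\cup(\{a,b\}^\om-M).
\]

\begin{Lem}\label{trace}
$K\cap M=\bigcup_{n\geq0}h\bigl((n+2).\sigma^{n+1}(1^\om)\bigr)$.
\end{Lem}

\begin{proof}
A word on either side lies in $M$ and begins with $aa$. So it has the form $h((n+2).x)=a^n.h(2).[x]_n$ with $n\geq0$
and $x\in N^\om$. In a word of $K$, the first letter $b$ fixes the place of the first factor $h(2)$. Thus our word is in $K$
iff $[x]_n\in(S.h(2))^\om$. By repeated use of Lemma \ref{cut}, and by Lemma \ref{key}, this holds iff
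$x\in(Z_{n+1}.(n+2))^\om$. The latter set is $\sigma^{n+1}(1^\om)$ by Lemma \ref{iter}.
\end{proof}

These lemmas yield the main result.

\begin{The}\label{main}
The language $L$ is an $\om$-CFL. It is a $\Sig{\om}$-subset of $\{a,b\}^\om$ and does not have finite rank.
\end{The}

\begin{proof}
With $X=\{a,b\}$, the complement of $M$ is
\[
b.X^\om\ \cup\ X^\star.a^\om\ \cup\ X^\star.b^\om\ \cup\
(a^+b^+)^\star.\{a^ib^j\mid i,j\geq1,\ i\neq j\}.a.X^\om .
\]
It is therefore an $\om$-CFL and a $\Sig{2}$-set. The set $K$ is an $\om$-CFL by its very form, hence so is $L$.

Apply Proposition \ref{rank} to the closed set $\{1^\om\}\subseteq N_2^\om$. Each $\sigma^{n+1}(1^\om)$ has finite
rank, and $h$ is a homeomorphism from $N^\om$ onto the $\Pii{2}$-set $M$. By (T2), each term of the union in
Lemma~\ref{trace} has finite rank. Thus $L=(K\cap M)\cup(X^\om-M)$ is a $\Sig{\om}$-set.

Suppose that $L$ is $\Sig{n}$ for an integer $n\geq1$. By Lemma \ref{trace}, the set $\sigma^{n+1}(1^\om)$ is the
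preimage of $L$ under the continuous map $x\mapsto h((n+2).x)$, so it is $\Sig{n}$. By Proposition \ref{rank}, every
$\Sig{n+1}$-subset of $2^\om$ is then $\Sig{n}$. This contradicts (T3).
\end{proof}

The pairwise disjoint languages $b^m.a.L$, for $m\geq0$, give infinitely many examples over every finite alphabet
with at least two letters.

\subsection{The languages $A^\bullet$}

We now recover \cite[Theorem 5.5]{fin03} for the languages defined in that paper. Let $X$ be a finite alphabet
containing distinct letters $a,b$, let $A\subseteq X^\om$, and let $X_n=X\cup\{\tla_1,\ldots,\tla_n\}$. The \emph{index}
of $\tla_j$ is $j$, and the letters of $X$ have index $0$. Put $A^{\approx.0}=A$. The set
$A^{\approx.n}\subseteq X_n^\om$ is obtained from $A^{\approx.(n-1)}$ by inserting before each letter an arbitrary well
bracketed word, in which the letters of $X_{n-1}$ open and $\tla_n$ closes.

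Let $Y=X\cup\{\alpha,\beta,B,C,D,E\}$, with six new letters. Let $F$ be the morphism which fixes the letters of $X$ and
sends $\tla_j$ to $\alpha B^jC^jD^jE^j\beta$. Its values on letters belong to the prefix code
$\Gamma=X\cup\alpha B^+C^+D^+E^+\beta$. Put
\[
R=a^+.b.\Gamma^\om,\qquad W=R-\bigcup_{n\geq1}a^n.b.F(X_n^\om),\qquad
A^\bullet=W\cup\bigcup_{n\geq1}a^n.b.F(A^{\approx.n}).
\]
The set $W$ of badly coded words is written $L.(X^\square)^\om\cap R$ in \cite{fin03}.

\begin{The}\label{bullet}
Let $A\subseteq X^\om$ be an $\om$-CFL of finite rank with $\emptyset\neq A\neq X^\om$, for instance a
$\Pii{2}$-complete $\om$-regular language. Then $A^\bullet$ is an $\om$-CFL, is a $\Sig{\om}$-subset of $Y^\om$, and
does not have finite rank.
\end{The}

\begin{proof}
A word of $R$ beginning with $a^nb$ lies in $W$ iff it has a factor $\alpha B^iC^jD^kE^l\beta$ with $i>n$, $i\neq j$,
$j\neq k$ or $k\neq l$. Each alternative is one comparison, so $W=R\cap U.Y^\om$ with $U$ context free. The set
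$R=\bigcap_m a^+.b.\Gamma^m.Y^\om$ is $\om$-regular and $\Pii{2}$. Hence $W$ is an $\om$-CFL of finite rank.

\emph{Rank.} Fix $n\geq1$ and let $r=|X|$. Rename $\tla_j$ as $n+1-j$, and the letters of $X$ as $n+1,\ldots,n+r$.
Then $A^{\approx.n}$ becomes $\sigma^n(A)\cap N_{r+n}^\om$, where $A$ is viewed as a subset of $N_r^\om$. By
Proposition~\ref{rank}, this set has finite rank and every $\Sig{n}$-subset of $2^\om$ is a continuous preimage of it.
The map $x\mapsto a^n.b.F(x)$ is a homeomorphism from $X_n^\om$ onto a closed set, and the preimage of $A^\bullet$ under it
is $A^{\approx.n}$. So $A^\bullet$ is $\Sig{\om}$ by (T2), and is not of finite rank by (T1) and (T3).

\emph{Context freeness.} Keep this renaming, and let $V_j=Z_{n+1-j}\cap X_n^\star$ for $1\leq j\leq n+1$. By
Lemma~\ref{iter}, $A^{\approx.n}$ is the image of $A$ under the substitution $c\mapsto V_1.c$. We claim that a word
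$u\in X_n^\star$ is in $V_j$ iff its letters can be grouped in well nested pairs $(c,\tla_k)$, all with $k\geq j$, such that
\begin{quote}
$(\ast)$\quad in each pair, $k$ exceeds the index of $c$, and $k$ is at least the index of the closing letter of the
immediately enclosing pair, if there is one.
\end{quote}
Indeed, for $j=n+1$ both sides say that $u=\lambda$. For $j\leq n$, either such a grouping has all $k\geq j+1$, or by
$(\ast)$ some outermost pair has $k=j$. The second case means that $u=v.c.v'.\tla_j.v''$, where $c$ has index less than $j$
and $v,v',v''$ have such groupings. This is the recursion for $V_j$ given by Lemma \ref{iter}, and the claim follows.

A pushdown automaton checks $(\ast)$ by guessing $k$ when the pair is opened. It reads a word of $\Gamma^\star$, keeps a
stack of integers written in unary, and accepts if this stack is empty at the end. On the code of a letter of index $i$, it
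chooses one of two moves.
\begin{itemize}
\item \emph{Open.} Push an arbitrary integer $k>i$.
\item \emph{Close} (if $i\geq1$). While reading $B^i$, pop the top integer and check that it equals $i$. If an integer $m$ is
now on top, check that $m\leq i$ and restore it, as follows. On $C^i$, pop its $m$ units and then push $i-m$ auxiliary symbols.
On $D^i$, pop these symbols and then push one unit for each of the $m$ remaining letters.
\end{itemize}
The accepted language $V\subseteq\Gamma^\star$ is context free and does not depend on $n$. For $u\in X_n^\star$, an accepting
run on $F(u)$ amounts to a grouping satisfying $(\ast)$. So $F(u)\in V$ iff $u\in V_1$.

Let $A'\subseteq\Gamma^\om$ be the $\om$-CFL obtained from $A$ by the substitution $c\mapsto V.c$. Since $\Gamma$ is a prefix
code, for every $n$ and every $x\in X_n^\om$ we get $F(x)\in A'$ iff $x\in A^{\approx.n}$. Hence
$A^\bullet=W\cup a^+.b.A'$, which is an $\om$-CFL.
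\end{proof}

\section{Concluding remarks and further work}

By Lemma \ref{trace}, the complement of $L$ is also a countable union of sets of finite rank. So $L$ has rank exactly $\om$
but, like $A^\bullet$, it is not $\Sig{\om}$-complete. Complete sets for $\Sig{\om}$, and for all Borel classes of recursive
rank, are known to exist among the $\om$-CFL \cite{fin05,fin06}, and we have not reproved these stronger results. It would be
interesting to know which ranks above $\om$ can be attained by grammars as small as (\ref{gram}), with an equally direct
verification.

\begin{thebibliography}{99}

\bibitem{bu} J.~R. B\"uchi, On a decision method in restricted second order arithmetic, in: \emph{Logic, Methodology and
Philosophy of Science (Proc.\ 1960)}, Stanford University Press, 1962, 1--11.

\bibitem{cg} R.~S. Cohen and A.~Y. Gold, Theory of $\om$-languages, Parts I and II, \emph{J. Comput. System Sci.} 15 (1977),
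169--208.

\bibitem{dup} J. Duparc, Wadge hierarchy and Veblen hierarchy, Part I: Borel sets of finite rank, \emph{J. Symbolic Logic} 66
(2001), 56--86.

\bibitem{df} J. Duparc and O. Finkel, An $\om$-power of a context-free language which is Borel above $\Delta^0_\om$, in:
\emph{Foundations of the Formal Sciences V: Infinite Games}, College Publications, 2007. arXiv:0801.1783.

\bibitem{eh} J. Engelfriet and H.~J. Hoogeboom, X-automata on $\om$-words, \emph{Theoret. Comput. Sci.} 110 (1993), 1--51.

\bibitem{fin01} O. Finkel, Topological properties of omega context free languages, \emph{Theoret. Comput. Sci.} 262 (2001),
669--697.

\bibitem{fin03a} O. Finkel, Borel hierarchy and omega context free languages, \emph{Theoret. Comput. Sci.} 290 (2003),
1385--1405. arXiv:1101.3443.

\bibitem{fin03} O. Finkel, On omega context free languages which are Borel sets of infinite rank, \emph{Theoret. Comput. Sci.}
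299 (2003), 327--346. arXiv:1005.5633.

\bibitem{fin04} O. Finkel, An $\om$-power of a finitary language which is a Borel set of infinite rank, \emph{Fund. Inform.} 62
(2004), 333--342. arXiv:0801.0535.

\bibitem{fin05} O. Finkel, On the length of the Wadge hierarchy of omega context free languages, \emph{J. Autom. Lang. Comb.} 10
(2005), 439--464. arXiv:0801.0534.

\bibitem{fin06} O. Finkel, Borel ranks and Wadge degrees of context free $\om$-languages, \emph{Math. Structures Comput. Sci.} 16
(2006), 813--840. arXiv:0712.1359.

\bibitem{kec} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{lt} H. Lescow and W. Thomas, Logical specifications of infinite computations, in: \emph{A Decade of Concurrency},
LNCS 803, Springer, 1994, 583--621.

\bibitem{lin} M. Linna, On $\om$-sets associated with context-free languages, \emph{Information and Control} 31 (1976), 272--293.

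\bibitem{mr} L. Motto Ros, Game representations of classes of piecewise definable functions, \emph{Math. Logic Quart.} 57 (2011),
95--112. arXiv:1111.7197.

\end{thebibliography}

\end{document}
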